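\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{On the exact complexity of complex structures and of positions in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{fact}{Fact}[section]
\newtheorem{thm}[fact]{Theorem}
\newtheorem{pr}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\newtheorem{de}[fact]{Definition}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{quest}[fact]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Emb}{{\rm Emb}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Emax}{E_{\rm max}}
\newcommand{\EK}{E_{K_\sigma}}

\begin{document}

\maketitle

\begin{abstract}
Let $1\le p<\infty$, $p\neq 2$. We prove the following: a) there is a subspace of $L_p$ on which isomorphism between complex structures is a complete analytic equivalence relation; b) isomorphism between subspaces of $L_p$ is complete analytic as well; c) for $p>1$, the relation of position of $\ell_p$ inside $\ell_p$, or inside $L_p$, is Borel bireducible with the complete $K_\sigma$ equivalence relation $\EK$; d) the relation of position of $\ell_1$ inside $\ell_1$ is not Borel, and lies strictly between $\EK$ and the complete analytic relation. The lower bound previously obtained in a), c) and d), by Anisca, Ferenczi and Moreno, was $E_1$, with $p<2$ in a). Two of their questions are answered.
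\end{abstract}

\section{Introduction}

This paper concerns two classification problems: that of the complex structures on a real Banach space, and that of the positions of one space inside another. Anisca, Ferenczi and Moreno \cite{AFM} placed both in the framework of Borel reducibility, and showed that in $L_p$ both may reduce the relation $E_1$. Our aim is to replace these lower bounds by exact values. The answers turn out to be different: complex structures on a subspace of $L_p$ can have the largest possible complexity $\Emax$, whereas positions in $\ell_p$ never do.

The rest of the introduction gives the background. In section 2 we bound positions from below by $\EK$ (Proposition \ref{lower}), show that this is the exact value for $\ell_p$ inside $\ell_p$ or $L_p$ when $p>1$ (Theorem \ref{exact}), and show that it is not when $p=1$ (Theorem \ref{ell1}). We then state the main result, on complex structures (Theorem \ref{main}), and its companion on subspaces of $L_p$ (Theorem \ref{subspaces}). Their proofs occupy section 3, which does not depend on the results on positions.

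\subsection{Positions of Banach spaces}

For separable infinite dimensional spaces $Y$ and $X$, let $\Emb(Y,X)$ be the set of isomorphic embeddings of $Y$ into $X$ whose range has infinite codimension. Write $T\sim U$ if $T=AU$ for an automorphism $A$ of $X$. The classes of $\sim$ are the {\em positions} of $Y$ in $X$. Their number was studied in \cite{MP,CP}, following the theorem of Lindenstrauss and Rosenthal \cite{LiR} that every subspace of $c_0$ has only one position.

It is proved in \cite{AFM} that $E_1$ reduces to the positions of $\ell_p$ in $\ell_p$ and in $L_p$ for $p\ne2$, and that the positions of Pe\l czy\'nski's universal unconditional space in itself have complexity $\Emax$. That paper also asks for a space whose positions in $C[0,1]$ reduce $E_0$. We shall see that $C[0,1]$ itself is one.

\subsection{Complex structures}

A {\em complex structure} on a real space $X$ is an operator $J$ with $J^2=-Id$. It turns $X$ into a complex space $X^J$, and we write $J\simeq K$ when $X^J$ and $X^K$ are $\C$-linearly isomorphic. Bourgain \cite{Bou} found the first space with two non isomorphic complex structures. There are now examples with exactly $n$ of them \cite{F}, with exactly $\aleph_0$ \cite{CC}, and, inside $L_p$ for $1\le p<2$, with a continuum \cite{A}.

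The strongest result on complexity that we know of is again in \cite{AFM}: for $1\le p<2$, the relation $E_1$ reduces to isomorphism between complex structures on some subspace of $L_p$. It is asked there whether $\Emax$ can be reached on any separable space at all. We reach it inside $L_p$, for every $p\neq2$.

\subsection{Complexity of equivalence relations}

We refer to \cite{Ke} for descriptive set theory. For equivalence relations $E,F$ on standard Borel spaces, $E\le_B F$ means that there is a Borel map $f$ with $xEy\Leftrightarrow f(x)Ff(y)$. We write $\sim_B$ for reducibility in both directions and $<_B$ for strict reducibility. The relations $E_0$ and $E_1$ are eventual equality on $2^\omega$ and on $\R^\omega$. The relation $\EK$ is defined on $\R^\omega$ by
$$a\,\EK\, b\Leftrightarrow \sup_n|a_n-b_n|<\infty .$$
It is bireducible with its restriction to $\omega^\omega$, and every $K_\sigma$ equivalence relation reduces to it \cite{Ros}. Finally $\Emax$ denotes a complete, that is $\le_B$-maximum, analytic equivalence relation. One has
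$$E_0<_BE_1<_B\EK<_B\Emax .$$
The first three are Borel, while $\Emax$ has a class which is not Borel.

Ferenczi, Louveau and Rosendal \cite{FLR} proved that isomorphism between separable Banach spaces has complexity $\Emax$. For subspaces of $L_p$ the best lower bound we know of is a Borel relation: the product of $\EK$ with equality of countable sets of reals, obtained by Ferenczi and Galego \cite{FG} for $1\le p<2$. Like \cite{FLR}, we start from the following representation, of which we state the part we need.

\begin{thm}[Louveau--Rosendal \cite{LR}; see also \cite{FLR}]\label{LRthm}
Let $E$ be an analytic equivalence relation on $2^\omega$. There is a tree $W$ on $2\times2\times\omega$ such that
\begin{itemize}
\item[(i)] $xEy$ if and only if there is $\beta\in\omega^\omega$ with $(x|n,y|n,\beta|n)\in W$ for all $n$;
\item[(ii)] if $(u,v,s)\in W$ and $(v,w,t)\in W$, then $(u,w,s+t)\in W$, the sum being coordinatewise.
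\end{itemize}
\end{thm}

\section{Classification of positions and of complex structures}

We use the setting of \cite{AFM}. Sets of operators carry the Borel structure of the strong operator topology. Then $\Emb(Y,X)$ and the set ${\cal C}(X)$ of complex structures on $X$ are standard Borel spaces, on which $\sim$ and $\simeq$ are analytic. The set $SB(X)$ of infinite dimensional subspaces of $X$ carries the Effros Borel structure, and $\simeq$ also denotes linear isomorphism of spaces. Scalars are real unless otherwise stated, and $p'$ is the exponent conjugate to $p$. Standard facts on block sequences and small perturbations in $\ell_p$ are in \cite{LT}.

\subsection{A lower bound for positions}

Each of the spaces $\ell_p$, $1\le p<\infty$, $p\ne2$, and $C[0,1]$ contains an uncomplemented isomorphic copy of itself. See \cite{R} for $p>2$, \cite{BDGJN} for $1<p<2$, \cite{Bou1} for $p=1$, and \cite{Am,Pe} for $C[0,1]$.

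\begin{pr}\label{lower}
Let $Z$ be $C[0,1]$, or $\ell_p$ with $1\le p<\infty$, $p\ne 2$. Suppose that the separable spaces $X$ and $Y$ contain complemented copies of $Z$, and that $Y$ embeds into $X$. Then $\EK\le_B(\Emb(Y,X),\sim)$.
\end{pr}

\begin{proof}
Let $\Sigma$ be the $c_0$-sum, respectively the $\ell_p$-sum, of countably many copies of $Z$. Since $\Sigma\simeq Z\simeq Z\oplus Z$, we may work with embeddings of $Y\oplus_1\Sigma$ into $X\oplus_1\Sigma\oplus_1\Sigma$. Fix an embedding $j:Y\to X$ and an embedding $i:Z\to Z$ without a left inverse. For $a\in\omega^\omega$ put
$$T_a\big(y,(z_n)_n\big)=\big(jy,\,(iz_n)_n,\,(2^{-a_n}z_n)_n\big).$$
This is an infinite codimensional embedding which depends continuously on $a$. If $a-b$ is bounded, a diagonal automorphism of the third summand shows that $T_a\sim T_b$.

Conversely let $T_a=AT_b$. Restrict this identity to the $n$-th copy of $Z$ and read the $n$-th coordinate of the third summand. We get operators $A_1,A_2$ on $Z$, of norm at most $\|A\|$, with
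$$A_1i=2^{-a_n}\big(Id-2^{a_n-b_n}A_2\big).$$
As $i$ has no left inverse, the right hand side is not invertible. Hence $2^{b_n-a_n}\le\|A\|$ for all $n$. By symmetry, $T_a\sim T_b$ implies that $a-b$ is bounded.
\end{proof}

In particular $\EK$, and so $E_0$, reduces to the positions of $C[0,1]$ in itself. This answers the question of \cite{AFM} recalled above.

\subsection{The exact complexity of positions for $p>1$}

For $T,U\in\Emb(Y,X)$ write $T\approx U$ if $T=AU$ and $U=BT$ for some operators $A,B$ on $X$, not necessarily invertible.

\begin{lem}\label{approx}
If $X$ is a separable dual space, then $(\Emb(Y,X),\approx)\le_B\EK$.
\end{lem}

\begin{proof}
Let $X_*$ be a predual, so that ${\cal B}(X)$ is the dual of the projective tensor product $X\widehat\otimes_\pi X_*$. For $z=\sum_k y_k\otimes f_k\in Y\otimes X_*$ put $\langle T,z\rangle=\sum_k\langle Ty_k,f_k\rangle$ and
$$N_T(z)=\|(T\otimes Id)z\|_\pi=\sup_{\|A\|\le1}|\langle AT,z\rangle| .$$
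Then $N_T$ is a norm with $N_T\le\|T\|\,\|\cdot\|_\pi$, and $T\mapsto N_T(z)$ is continuous.

If $T=AU$, then $N_T\le\|A\|N_U$. Conversely, if $N_T\le cN_U$, then $(U\otimes Id)z\mapsto\langle T,z\rangle$ is a well defined functional of norm at most $c$. A Hahn--Banach extension of it is an operator $A$ with $AU=T$. So $T\approx U$ exactly when $N_T$ and $N_U$ are equivalent. If $(z_n)$ is a dense sequence of nonzero elements of $Y\otimes_\pi X_*$, then $T\mapsto(\log N_T(z_n))_n$ is the required reduction.
\end{proof}

\begin{de}
An embedding $T\in\Emb(Y,X)$ {\em leaves room for} a space $Z$ if $KT=0$ for some right invertible operator $K:X\to Z$.
\end{de}

This property depends only on the position of $T$. The next lemma is the argument of Lindenstrauss and Rosenthal \cite{LiR}.

\begin{lem}\label{room}
(i) If $Z\simeq Z\oplus Z$ and $T$ leaves room for $Z$, there is an isomorphism $\Phi:X\to X\oplus Z$ with $\Phi T=(T,0)$.

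(ii) If $X\simeq X\oplus X$, if $T$ and $U$ leave room for $X$, and if $T\approx U$, then $T\sim U$.
\end{lem}

\begin{proof}
(i) We have $X=\ker K\oplus Z'$ with $Z'\simeq Z$. Let $\Phi$ be the identity on $\ker K$ and an isomorphism from $Z'$ onto $Z'\oplus Z$.

(ii) Let $T=AU$ and $U=BT$. The automorphisms $(x,x')\mapsto(x,x'+Ax)$, $(x,x')\mapsto(x-Bx',x')$ and $(x,x')\mapsto(x',x)$ of $X\oplus X$ take $(U,0)$ successively to $(U,T)$, $(0,T)$ and $(T,0)$. Now apply (i).
\end{proof}

\begin{thm}\label{exact}
Let $1<p<\infty$, $p\ne2$. For every infinite dimensional subspace $Y$ of $\ell_p$ we have $(\Emb(Y,\ell_p),\sim)\sim_B\EK$. Moreover $(\Emb(\ell_p,L_p),\sim)\sim_B\EK$.
\end{thm}

\begin{proof}
The lower bounds follow from Proposition \ref{lower}, since $Y$ and $L_p$ contain complemented copies of $\ell_p$. By Lemmas \ref{approx} and \ref{room}, it remains to see that each embedding $T$ under consideration leaves room for the ambient space $X$. By reflexivity it suffices to find in $\ker T^*$ a copy of $X^*$ which is complemented in $X^*$. For $X=\ell_p$ any infinite dimensional subspace of $\ell_{p'}$ contains such a copy.

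Let $T:\ell_p\to L_p$. By a theorem of Mykhaylyuk, Popov, Randrianantoanina and Schechtman \cite{MPRS}, an operator from $L_q$, $1<q<\infty$, into a space with an unconditional basis is narrow as soon as it fixes no copy of $\ell_2$. This applies to $T^*:L_{p'}\to\ell_{p'}$. It means that every measurable set $D$ supports functions $h$ with $h^2=1_D$, $\int h=0$ and $\|T^*h\|$ arbitrarily small. We may therefore construct inductively a sequence $(h_n)$, distributed as the non constant Haar functions, with $\|T^*h_n\|/\|h_n\|$ tending to $0$ as fast as we please. Its closed span is isomorphic to $L_{p'}$ and is $2$-complemented, by a conditional expectation minus the mean. Since $T^*$ is onto, ${\rm dist}(h_n,\ker T^*)\le c\|T^*h_n\|$ for a fixed $c$. So a small perturbation of $(h_n)$ spans the required subspace of $\ker T^*$.
\end{proof}

\subsection{Positions of $\ell_1$}

For $p=1$ an embedding need not leave room for $\ell_1$, and whether it does is not a Borel property.

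\begin{pr}\label{nonBorel}
If a separable space $X$ contains a complemented copy of $\ell_1$, then the relation $\sim$ on $\Emb(\ell_1,X)$ is not Borel.
\end{pr}

\begin{proof}
We may assume that $X=\ell_1\oplus_1X_0\oplus_1\ell_1(\ell_1)$. Let $\iota_n:\ell_1\to X$ be the inclusion of the $n$-th coordinate of the last summand. Fix $i:\ell_1\to\ell_1$ with no left inverse and with $\|iy\|\ge2\|y\|$ for all $y$. Put
$$\lambda_d=\inf\{\|L\|: L\in{\cal B}(\ell_1),\ Lie_k=e_k \ {\rm for}\ 1\le k\le d\}.$$
Then $\lambda_d\to\infty$, for otherwise a weak$^*$ cluster point of such operators would be a left inverse of $i$.

Let $Z$ be the completion of $c_{00}(\omega^{<\omega})$ under $\|z\|=\sup_{\beta\in\omega^\omega}\sum_n|z(\beta|n)|$. For a tree $S$ on $\omega$, let $Z_S$ be the subspace supported on $S$ and $P_S$ the coordinate projection onto it. If $S$ has an infinite branch, then $Z_S$ has $\ell_1$ as a quotient. In general $Z_S$ is the sum of a line and of the $c_0$-sum of the spaces of the subtrees above the root. So if $S$ is well-founded, then by induction on the rank $Z_S$ has a separable dual, and does not contain $\ell_1$.

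From now on $S$ ranges over the infinite trees. Let $Q:X\to Z$ be a metric quotient map which vanishes on the last two summands, and let $Q_S=P_SQ$. Then ${\rm dist}(x,\ker Q_S)=\|Q_Sx\|$ is a continuous function of $S$. By the selection theorem \cite[12.13]{Ke} there are Borel maps $S\mapsto x_m(S)$, $m\in\omega$, whose values form a dense subset of the unit ball of $\ker Q_S$.

Enumerate the nonempty finite sequences of natural numbers. If the $n$-th one is $(m_1,\dots,m_{d_n})$, define $W_n^S:\ell_1^{d_n}\to X$ by $W^S_ne_k=x_{m_k}(S)$. On $\ell_1=(\bigoplus_n\ell_1^{d_n})_{\ell_1}$ set
$$T_S\big((y_n)_n\big)=\sum_n\iota_niy_n+\sum_nW^S_ny_n .$$
The first sum has norm at least $2\|y\|$ and the second at most $\|y\|$. Also $Q_ST_S=0$. Thus $T_S\in\Emb(\ell_1,X)$, and $S\mapsto T_S$ is Borel.

We claim that $T_S$ leaves room for $\ell_1$ if and only if $S$ has an infinite branch. If it has one, compose $Q_S$ with a quotient map onto $\ell_1$, and recall that surjections onto $\ell_1$ are right invertible. Suppose now that $S$ is well-founded, and that $KT_S=0$ and $KR=Id_{\ell_1}$. After scaling, $\|R\|<1$. As $Q_SR$ is strictly singular, there is a normalized block sequence $(b_k)$ in $\ell_1$ with $\|Q_SRb_k\|\to0$. Hence there are $m_k$ with $\|Rb_k-x_{m_k}(S)\|\to0$, and so $\|b_k-Kx_{m_k}(S)\|\to0$. After passing to a subsequence we find $L\in{\cal B}(\ell_1)$ with $LKx_{m_k}(S)=e_k$ for all $k$. Given $d$, let $n$ be the index of $(m_1,\dots,m_d)$. From $KT_S=0$ we get
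$$LK\iota_nie_k=-LKW_n^Se_k=-e_k\qquad(1\le k\le d).$$
Thus $\lambda_d\le\|L\|\|K\|$ for all $d$, a contradiction. This proves the claim.

Fix an isomorphism $\Psi:X\oplus\ell_1\to X$. The embedding $\Psi(T_S,0)$ leaves room for $\ell_1$. By the claim and Lemma \ref{room}(i), $T_S\sim\Psi(T_S,0)$ if and only if $S$ has an infinite branch. The set of such trees is not Borel \cite[27.1]{Ke}.
\end{proof}

\begin{thm}\label{ell1}
The relation of position of $\ell_1$ in $\ell_1$, or in $L_1$, is not Borel and lies strictly above $\EK$. On the other hand, every position of a space $Y$ in $\ell_1$ is a Borel set. In particular
$$\EK<_B(\Emb(\ell_1,\ell_1),\sim)<_B\Emax .$$
\end{thm}

\begin{proof}
The first statement follows from Propositions \ref{lower} and \ref{nonBorel}. For the second, it suffices to show that each $\approx$-class in $\Emb(Y,\ell_1)$ contains only countably many positions. Indeed the class is Borel by Lemma \ref{approx}, and the members of a countable partition of a Borel set into analytic sets are Borel.

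The members of the class which leave room for $\ell_1$ are in one position, by Lemma \ref{room}(ii). Call the other members exceptional. An operator on $\ell_1$ which vanishes on the range of an exceptional embedding is compact, because for any non compact operator $K$ on $\ell_1$ some product $LK$ maps onto $\ell_1$.

Fix an exceptional $T$. For each exceptional $U$ in its class write $U=A_UT$ and $T=B_UU$. Then $Id-B_UA_U$ and $Id-A_UB_U$ are compact, so $A_U$ and $B_U$ are Fredholm with opposite indices. Suppose that $A_U$ and $A_{U'}$ have the same index. Then $C=A_{U'}B_U$ has index $0$ and $CU=U'$, so $\ker C\cap UY=\{0\}$. Choose a finite rank operator $F$ which vanishes on $UY$, takes values in a complement of the range of $C$, and is injective on $\ker C$. Then $C+F$ is invertible and $(C+F)U=U'$. So the index of $A_U$ determines the position of $U$.
\end{proof}

We do not identify the degree for $p=1$ more precisely than this.

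\subsection{Complex structures and subspaces of $L_p$}

The main result of the paper is the following.

\begin{thm}\label{main}
Let $1\le p<\infty$, $p\ne2$. There is a subspace $X$ of the real space $L_p$ such that $({\cal C}(X),\simeq)\sim_B\Emax$.
\end{thm}

Both the conclusion and the range of $p$ are best possible, since $\simeq$ is analytic and a Hilbert space has at most one complex structure up to isomorphism. The space $X$ has a $1$-unconditional decomposition into subspaces of real dimension $4$, and the complex structures used in the reduction are isometries. The same construction gives:

\begin{thm}\label{subspaces}
Let $1\le p<\infty$, $p\ne2$.
\begin{itemize}
\item[(a)] For real or complex scalars, $(SB(L_p),\simeq)\sim_B\Emax$.
\item[(b)] There is a subspace $X$ of $L_p$ with $(\Emb(X,X),\sim)\sim_B\Emax$.
\end{itemize}
\end{thm}

Our proof makes essential use of independent random variables, and we do not know the answer to the next question.

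\begin{quest}
Can $L_p$ be replaced by $\ell_p$ in Theorem \ref{main} or in Theorem \ref{subspaces}(a)?
\end{quest}

\section{A reduction of $\Emax$ to complex structures}

Throughout this section $1\le p<\infty$, $p\ne2$, and $\K$ is $\R$ or $\C$. Let $\T$ be the set of {\em nodes} $\tau=(u,s)\in2^n\times\omega^n$, $n\ge1$. We call $|\tau|=n$ the length of $\tau$ and $u$ its {\em label}. A {\em tree} is a subset $S$ of $\T$ closed under nonempty initial segments. It codes the analytic set
$$\pi(S)=\{\alpha\in2^\omega:\exists\beta\in\omega^\omega\ \forall n\ge1\ (\alpha|n,\beta|n)\in S\}.$$

We follow the scheme of \cite{FLR}: we attach a space to each tree in such a way that translating the coordinate $s$ does not change the space, while the space determines $\pi(S)$. In \cite{FLR} the set $\pi(S)$ is read from the exponents $q$ for which $\ell_q$ embeds. That invariant does not distinguish complex structures, and is not available in $L_p$ for $p>2$. We encode the labels by cross-ratios instead.

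Several ingredients have classical sources. Independent variables indexed by a tree go back to Bourgain, Rosenthal and Schechtman \cite{BRS}. Two dimensional blocks on which several norms are placed appear in Komorowski and Tomczak-Jaegermann \cite{KT}, and were used for complex structures in \cite{A,AFM}. Estimating traces by means of transversal partitions is in the spirit of Szankowski \cite{Sz}.

\subsection{Configurations of five lines}

Let $V=\K^2$. A {\em configuration} is a point $z\in\K^5$ with $|z_k-k|\le1/4$ for $k=1,\dots,5$. It defines functionals and vectors
$$\varphi^z_k(a,b)=a+z_kb,\qquad v^z_k=(-z_k,1).$$
We drop the superscript when it is clear. We have $\varphi_k(v_l)=z_k-z_l$, which has modulus between $1/2$ and $9/2$ when $k\ne l$. For $j\neq l$ and a linear map $M$ on $V$, the trace of $M$ equals $(\varphi_j(Mv_l)-\varphi_l(Mv_j))/(z_j-z_l)$. Hence
\begin{equation}\label{trace}
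|\tr M|\le2\big(|\varphi_j(Mv_l)|+|\varphi_l(Mv_j)|\big).
\end{equation}

Choose a configuration $z^u$ for each label $u$, and one more configuration $z^\infty$, so that $z^u\to z^\infty$ as $|u|\to\infty$. We require that all their entries, together with the complex conjugates of these entries if $\K=\C$, be algebraically independent over $\Q$. Let ${\cal Z}_u$ consist of the $z^{u'}$ with $u'\ne u$ and, if $\K=\C$, of all the conjugates $\overline{z^{u'}}$, including $\overline{z^u}$. The closure of ${\cal Z}_u$ is compact, and adds only $z^\infty$ and its conjugate. By algebraic independence, no cross-ratio of four distinct entries of an element of this closure equals a cross-ratio of four distinct entries of $z^u$.

\begin{lem}\label{lines}
For each label $u$ there is $R_u$ with the following property, where $v_j=v_j^{z^u}$. For every $z\in{\cal Z}_u$ and every linear map $M$ on $V$ there are indices $j\ne l$ such that, for all $k$,
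$$|\varphi^z_k(Mv_l)|\le R_u|\varphi^z_k(Mv_j)|\quad{\rm and}\quad|\varphi^z_k(Mv_j)|\le R_u|\varphi^z_k(Mv_l)| .$$
\end{lem}

\begin{proof}
Norm $V^*$ by $|\psi|=\max_l|\psi(v_l)|$. Say that $j$ is $R$-bad for $(z,M)$ if $|\psi(v_j)|<|\psi|/R$ for one of the five functionals $\psi=\varphi^z_kM$. Any two indices which are not $R$-bad satisfy the conclusion with $R_u=R$.

So if the lemma fails, there are pairs $(z^m,M_m)$ with four $m$-bad indices each. Passing to a subsequence, we may assume that $z^m$ converges to some $z$, that the bad indices $j_1,\dots,j_4$ and their witnesses $k_1,\dots,k_4$ do not depend on $m$, and that for $a=1,\dots,4$ the nonzero functionals $\psi_{m,a}=\varphi^{z^m}_{k_a}M_m$ converge after normalization. The limit vanishes at $v_{j_a}$, so it is a nonzero multiple of $\varphi^{z^u}_{j_a}$. Hence for large $m$ the four $\psi_{m,a}$ are pairwise independent. It follows that $M_m$ is invertible and that the $k_a$ are distinct.

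The cross-ratio of four pairwise independent functionals,
$$\frac{\det(\psi_1,\psi_3)\det(\psi_2,\psi_4)}{\det(\psi_1,\psi_4)\det(\psi_2,\psi_3)},$$
is continuous. It is unchanged by scaling, and by composition with an invertible map. In the limit, $(z_{k_1},\dots,z_{k_4})$ and $(z^u_{j_1},\dots,z^u_{j_4})$ have the same cross-ratio, which is impossible.
\end{proof}

Since $p\ne2$, we may fix integers $N_u$ with
\begin{equation}\label{N}
R_uN_u^{-|1/2-1/p|}\le1/|u| .
\end{equation}

\subsection{The spaces $X(S,S')$}

On a probability space $\Omega$ take independent random variables $\xi_\tau$, $\zeta_{\tau,1},\dots,\zeta_{\tau,5}$, for $\tau\in\T$. Here $\xi_\tau$ is uniform on $\{0,1\}$ and $\zeta_{\tau,k}$ is uniform on $\{1,\dots,N_u\}$, where $u$ is the label of $\tau$. For $\tau$ of length $n$ and label $u$, and with $N=N_u$, put
$$\Gamma_\tau=\{\tau\}\times2^n\times\{1,\dots,N\}^5 .$$
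For $\Delta\subset\T$ let $\Gamma_\Delta=\bigcup_{\tau\in\Delta}\Gamma_\tau$. For $\sigma=(\sigma_1,\dots,\sigma_n)\in2^n$ let $H(\tau,\sigma)$ be the event that $\xi_{\tau|l}=\sigma_l$ for $l=1,\dots,n$. For $\gamma=(\tau,\sigma,t)\in\Gamma_\tau$ and $1\le k\le5$ define
$$g_{\gamma,k}=\begin{cases}
N^{-4}\,1_{H(\tau,\sigma)}\,1_{\{\zeta_{\tau,k}=t_k\}}&{\rm if}\ p>2,\\[1mm]
N^{-1}\,1_{H(\tau,\sigma)}\,1_{\{\zeta_{\tau,l}=t_l\ {\rm for\ all}\ l\ne k\}}&{\rm if}\ p<2.
\end{cases}$$
In both cases
\begin{equation}\label{g}
\E g_{\gamma,k}=\mu_\gamma:=1/|\Gamma_\tau|,\qquad\sum_tg_{(\tau,\sigma,t),k}=1_{H(\tau,\sigma)} .
\end{equation}

Let $S,S'$ be disjoint subsets of $\T$, with $S'=\emptyset$ if $\K=\R$. To $\gamma\in\Gamma_\tau$, where $\tau$ has label $u$, attach the configuration $z^u$ if $\tau\in S$ and $\overline{z^u}$ if $\tau\in S'$. Denote its functionals by $\varphi_{\gamma,k}$. Let $\widetilde\Omega=\Omega\times\{1,\dots,5\}$, with counting measure on the second factor. For a finitely supported $x:\Gamma_{S\cup S'}\to V$ define a function on $\widetilde\Omega$, and a norm, by
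$$G(x)(\cdot,k)=\sum_\gamma|\varphi_{\gamma,k}(x(\gamma))|^2g_{\gamma,k},\qquad\|x\|=\|G(x)^{1/2}\|_p .$$
Let $X(S,S')$ be the completion. The same formulas hold there.

The map $x\mapsto(\varphi_{\gamma,k}(x(\gamma))g_{\gamma,k}^{1/2})_\gamma$ is a linear isometry into $L_p(\widetilde\Omega;\ell_2)$. So, by means of Gaussian variables, $X(S,S')$ is isometric to a subspace of $L_p$ over $\K$, and its underlying real space is isometric to a subspace of the real $L_p$. The copies of $V$ form a $1$-unconditional decomposition.

Call $\eta:\T\to\T$ a {\em tree embedding} if it is injective, preserves labels, and satisfies $\eta(\tau|l)=\eta(\tau)|l$ for $1\le l\le|\tau|$. The variables attached to the nodes $\eta(\tau)$ then have the same joint distribution as those attached to the nodes $\tau$. Hence $(\tau,\sigma,t)\mapsto(\eta(\tau),\sigma,t)$ induces an isometry of $X(S,S')$ onto $X(\eta S,\eta S')$. We combine this with the Schr\"oder--Bernstein argument for unconditional bases \cite{Mi}.

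\begin{lem}\label{SB}
If tree embeddings $\eta,\eta'$ satisfy $\eta S\subset T$ and $\eta'T\subset S$, then $X(S,\emptyset)\simeq X(T,\emptyset)$. If $\K=\C$, then also $X(\emptyset,S)\simeq X(\emptyset,T)$.
\end{lem}

\begin{proof}
There are partitions $S=S_1\cup S_2$ and $T=T_1\cup T_2$ with $\eta S_1=T_1$ and $\eta'T_2=S_2$. By unconditionality each space is the direct sum of its two pieces, and corresponding pieces are isometric.
\end{proof}

\subsection{Recovering the analytic set}

\begin{pr}\label{key}
Let $S$ and $T$ be trees. If $X(S,S')$ is isomorphic to a complemented subspace of $X(T,T')$, then $\pi(S)\subset\pi(T)$.
\end{pr}

Fix $A:X(S,S')\to X(T,T')$ and $B:X(T,T')\to X(S,S')$ with $BA=Id$. Let $A_{\delta\gamma}$ and $B_{\gamma\delta}$ be their matrix entries, which are linear maps on $V$. For $\gamma\in\Gamma_S$ with label $u$, let $v_{\gamma,j}$ be the vector $v_j^{z^u}$ placed at the coordinate $\gamma$.

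By the Khintchine--Kahane inequalities there is $\kappa=\kappa(p)$ such that, for random signs $\varepsilon_i$ and vectors $x_i$ in any of our spaces,
$$\kappa^{-1}\Big\|\Big(\sum G(x_i)\Big)^{1/2}\Big\|_p\le\Big(\E_\varepsilon\Big\|\sum\varepsilon_ix_i\Big\|^p\Big)^{1/p}\le\kappa\Big\|\Big(\sum G(x_i)\Big)^{1/2}\Big\|_p .$$

\begin{lem}\label{est}
Let $C\subset\Gamma_S$ be finite, let $a_\gamma\ge0$ for $\gamma\in C$, and put $h_k=\sum_{\gamma\in C}a_\gamma g_{\gamma,k}$. For each $j$, and all vectors $y_\gamma\in X(T,T')$,
\begin{equation}\label{estA}
\Big\|\Big(\sum_{\gamma\in C}a_\gamma G(Av_{\gamma,j})\Big)^{1/2}\Big\|_p\le18\kappa\|A\|\max_{k\ne j}\|h_k^{1/2}\|_p ,
\end{equation}
\begin{equation}\label{estB}
\sum_{\gamma\in C}a_\gamma\mu_\gamma\sum_\delta|\varphi_{\gamma,j}(B_{\gamma\delta}y_\gamma(\delta))|\le\kappa\|B\|\Big\|\Big(\sum_{\gamma\in C}a_\gamma G(y_\gamma)\Big)^{1/2}\Big\|_p\|h_j^{1/2}\|_{p'} .
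\end{equation}
\end{lem}

\begin{proof}
Since $\varphi_j(v_j)=0$ and $|\varphi_k(v_j)|\le9/2$, every vector $\sum\varepsilon_\gamma a_\gamma^{1/2}v_{\gamma,j}$ has norm at most $18\max_{k\ne j}\|h_k^{1/2}\|_p$. Applying $A$ and averaging over signs gives (\ref{estA}).

For (\ref{estB}), multiply the coordinates of each $y_\gamma$ by scalars of modulus one, so that all the numbers $\varphi_{\gamma,j}(B_{\gamma\delta}y_\gamma(\delta))$ become nonnegative. This does not change $G(y_\gamma)$. The left hand side is then
$$\E_\varepsilon\, f_\varepsilon\Big(B\sum_{\gamma\in C}\varepsilon_\gamma a_\gamma^{1/2}y_\gamma\Big),\quad{\rm where}\quad f_\varepsilon(x)=\sum_{\gamma\in C}\varepsilon_\gamma a_\gamma^{1/2}\mu_\gamma\varphi_{\gamma,j}(x(\gamma)).$$
By (\ref{g}) and the inequalities of Cauchy--Schwarz and H\"older,
$$|f_\varepsilon(x)|\le\E\sum_{\gamma\in C}a_\gamma^{1/2}|\varphi_{\gamma,j}(x(\gamma))|g_{\gamma,j}\le\E\big(G(x)(\cdot,j)^{1/2}h_j^{1/2}\big)\le\|x\|\,\|h_j^{1/2}\|_{p'} .$$
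The upper Khintchine--Kahane inequality finishes the proof.
\end{proof}

Fix $\alpha\in\pi(S)$ and $\beta$ with $\tau_n=(\alpha|n,\beta|n)\in S$ for all $n\ge1$. We record how the trace of the identity at the node $\tau_n$ is distributed among the nodes of the target space. Put
$$\nu(\gamma,\delta)=\mu_\gamma|\tr(B_{\gamma\delta}A_{\delta\gamma})|,\qquad\rho_n(\Delta)=\sum_{\gamma\in\Gamma_{\tau_n}}\ \sum_{\delta\in\Gamma_{\Delta\cap(T\cup T')}}\nu(\gamma,\delta).$$
By (\ref{trace}) and (\ref{estB}), $\rho_n$ is a finite measure on $\T$. Since $\sum_\delta B_{\gamma\delta}A_{\delta\gamma}=Id_V$, we have
\begin{equation}\label{mass}
\rho_n(\T)\ge2 .
\end{equation}
The first of the next two lemmas says that $\rho_n$ is essentially carried by the nodes of $T$ with the correct label. The second says that the initial segments of these nodes cannot escape to infinity.

\begin{lem}\label{labels}
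Let $D_n$ consist of the nodes of $T'$ and of the nodes of $T$ whose label is not $\alpha|n$. Then $\rho_n(D_n)\le180\kappa^2\|A\|\|B\|/n$.
\end{lem}

\begin{proof}
Write $u=\alpha|n$, $N=N_u$, $\tau=\tau_n$ and $v_j=v_j^{z^u}$. The configuration of each $\delta\in\Gamma_{D_n}$ belongs to ${\cal Z}_u$. For $\gamma\in\Gamma_\tau$ and $\delta\in\Gamma_{D_n}$, apply Lemma \ref{lines} to $M=A_{\delta\gamma}$ and select a pair $\{j,l\}$. Put
$$y^j_\gamma(\delta)=A_{\delta\gamma}v_l,\qquad y^l_\gamma(\delta)=A_{\delta\gamma}v_j ,$$
and let all the remaining coordinates of $y^1_\gamma,\dots,y^5_\gamma$ be zero. For all $j,k,\delta$ we have $|\varphi_{\delta,k}(y_\gamma^j(\delta))|\le R_u|\varphi_{\delta,k}(A_{\delta\gamma}v_j)|$. So $y^j_\gamma\in X(T,T')$ and
$$G(y^j_\gamma)\le R_u^2\,G(Av_{\gamma,j}).$$
By (\ref{trace}),
\begin{equation}\label{split}
\rho_n(D_n)\le2\sum_{j=1}^5\sum_{\gamma\in\Gamma_\tau}\mu_\gamma\sum_\delta|\varphi_{\gamma,j}(B_{\gamma\delta}y^j_\gamma(\delta))| .
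\end{equation}

Fix $j$ and split $\Gamma_\tau$ into the $N$ cells $C=\{(\tau,\sigma,t):t_j=b\}$, $1\le b\le N$. Apply Lemma \ref{est} to such a cell, with $a_\gamma=1$. Summing the definition of $g_{\gamma,k}$ over $C$ gives, for $k\ne j$,
$$\begin{array}{lll}
h_j=1_{\{\zeta_{\tau,j}=b\}},&h_k=1/N&\quad{\rm if}\ p>2,\\[1mm]
h_j=1/N,&h_k=1_{\{\zeta_{\tau,j}=b\}}&\quad{\rm if}\ p<2.
\end{array}$$
In both cases $\|h_k^{1/2}\|_p\|h_j^{1/2}\|_{p'}=N^{-1-|1/2-1/p|}$. By (\ref{estB}) and (\ref{estA}), the cell contributes at most $18\kappa^2\|A\|\|B\|R_uN^{-1-|1/2-1/p|}$ to the sum over $\gamma$ in (\ref{split}). Add up over the $N$ cells and the five values of $j$, and use (\ref{N}).
\end{proof}

For $F\subset\T$, let $[F]$ be the set of nodes which extend or equal a member of $F$. For $w\in\T\cup\{\emptyset\}$, let ${\rm succ}(w)$ be the set of immediate successors of $w$ in $\T$.

\begin{lem}\label{tight}
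For every $w\in\T\cup\{\emptyset\}$ and $\epsilon>0$ there is a finite set $F\subset{\rm succ}(w)$ such that $\rho_n([{\rm succ}(w)\setminus F])<\epsilon$ for all $n$.
\end{lem}

\begin{proof}
Suppose not. Since each $\rho_n$ is finite, we can choose inductively $n_1<n_2<\cdots$ and pairwise disjoint finite sets $F_i\subset{\rm succ}(w)$ with $\rho_{n_i}([F_i])>\epsilon/2$. Let $P_i$ be the coordinate projection of $X(T,T')$ onto the coordinates in $\Gamma_{[F_i]}$.

Fix $m\ge1$ and consider only those $i$ with $n_i\ge m$. For $J\in2^m$ let $C_{i,J}$ be the set of $(\tau_{n_i},\sigma,t)\in\Gamma_{\tau_{n_i}}$ such that $\sigma$ extends $J$. By (\ref{g}),
$$\sum_{\gamma\in C_{i,J}}g_{\gamma,k}=1_{H(\tau_m,J)}\qquad(1\le k\le5).$$
This event has probability $2^{-m}$ and does not depend on $i$. Put
$$f_{i,J}=\sum_{\gamma\in C_{i,J}}\big(G(P_iAv_{\gamma,1})+G(P_iAv_{\gamma,2})\big),\qquad
\theta_{i,J}=\sum_{\gamma\in C_{i,J}}\sum_{\delta\in\Gamma_{[F_i]\cap(T\cup T')}}\nu(\gamma,\delta).$$
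Then $\sum_J\theta_{i,J}>\epsilon/2$, and the function $f_i=\sum_Jf_{i,J}$ does not depend on $m$.

Let $r=p/2$. Below, $c$ denotes constants which depend only on $p$, $\|A\|$, $\|B\|$ and $|w|$. Let $(a_i)$ be a finitely supported sequence of nonnegative numbers with sum $1$. Apply Lemma \ref{est} with weight $a_i$ on $C_{i,J}$, and then with weight $a_i$ on the whole of $\Gamma_{\tau_{n_i}}$. From (\ref{estA}) we get
\begin{equation}\label{upper}
\Big\|\sum_ia_if_{i,J}\Big\|_r\le c\,2^{-m/r},\qquad\Big\|\sum_ia_if_i\Big\|_r\le c .
\end{equation}
From (\ref{trace}) with $\{j,l\}=\{1,2\}$, and (\ref{estB}) with $y_\gamma=P_iAv_{\gamma,l}$, we get
\begin{equation}\label{lowerest}
\sum_ia_i\theta_{i,J}\le c\,2^{-m/p'}\Big\|\sum_ia_if_{i,J}\Big\|_r^{1/2},\qquad\epsilon\le c\,\|f_i\|_r^{1/2}.
\end{equation}

We now use independence. Let ${\cal F}$ be the finite algebra on $\widetilde\Omega$ generated by the index $k$ and the variables $\xi_{w|l}$, $1\le l\le|w|$. The function $f_{i,J}$ depends only on ${\cal F}$ and on the variables attached to the nodes of $[F_i]$. The sets $[F_i]$ are pairwise disjoint and contain no initial segment of $w$. By Kolmogorov's zero-one law, applied on each atom of ${\cal F}$, any weak limit in $L_q$, $1<q<\infty$, of a subsequence of $(f_{i,J})_i$ or of $(f_{i,J}\wedge1)_i$ is ${\cal F}$-measurable. On ${\cal F}$-measurable functions, $\|\cdot\|_r$ and $\|\cdot\|_1$ are $c$-equivalent.

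\medskip
\noindent{\em Case $p>2$.} Here $r>1$. By (\ref{upper}) and (\ref{lowerest}) we may pass to a subsequence along which, for each $J$, we have $f_{i,J}\to f_J\ge0$ weakly in $L_r$ and $\theta_{i,J}\to\theta_J$. By Mazur's theorem and (\ref{lowerest}),
$$\theta_J\le c\,2^{-m/p'}\|f_J\|_r^{1/2}\le c\,2^{-m/p'}\|f_J\|_1^{1/2}.$$
Moreover $\sum_J\|f_J\|_1=\lim_i\int f_i\le c$. By Cauchy--Schwarz,
$$\epsilon/2\le\sum_J\theta_J\le c\,2^{m(1/2-1/p')}.$$
Since $p'<2$, this is false for large $m$.

\medskip
\noindent{\em Case $p<2$.} Here $r<1$. Take a subsequence along which $\int f_i\wedge1$ tends to its upper limit and, for each $J$, $f_{i,J}\wedge1\to f_J$ weakly in $L_2$. By Mazur's theorem and (\ref{upper}), $\|f_J\|_r\le c\,2^{-m/r}$, and therefore $\|f_J\|_1\le c\,2^{-m/r}$. Since $f_i\wedge1\le\sum_Jf_{i,J}\wedge1$,
$$\limsup_i\int f_i\wedge1\le c\,2^{m(1-1/r)}.$$
As $m$ is arbitrary, $f_i\to0$ in measure. By (\ref{lowerest}), the integrals $\int f_i^r$ stay above some $b>0$. A gliding hump argument gives a subsequence and pairwise disjoint sets $E_i$ with $\int_{E_i}f_i^r\ge b/2$. The average $f$ of $L$ terms of this subsequence satisfies $\int f^r\ge L^{1-r}b/2$. For large $L$ this contradicts (\ref{upper}).
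\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose positive numbers $\epsilon_w$, $w\in\T\cup\{\emptyset\}$, with sum $1$, and let $F_w$ be the finite sets given by Lemma \ref{tight}. Let ${\cal K}$ be the set of nodes $\tau$ such that $\tau|l\in F_{\tau|(l-1)}$ for $1\le l\le|\tau|$. This is a finitely branching tree, and $\rho_n(\T\setminus{\cal K})\le1$ for all $n$. By (\ref{mass}) and Lemma \ref{labels}, $\rho_n({\cal K}\setminus D_n)>0$ for all large $n$. So $T\cap{\cal K}$ contains a node with label $\alpha|n$ for all large $n$. The nodes of $T\cap{\cal K}$ whose label is an initial segment of $\alpha$ thus form an infinite, finitely branching tree. By K\"onig's lemma it has an infinite branch, and $\alpha\in\pi(T)$.
\end{proof}

\subsection{The reductions}

Let $E$ be a complete analytic equivalence relation on $2^\omega$, and let $W$ be given by Theorem \ref{LRthm}. For $x\in2^\omega$ put
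$$S_x=\{(u,2s)\in\T:(u,x|n,s)\in W,\ {\rm where}\ n=|u|\}.$$
This tree depends continuously on $x$, and $\pi(S_x)$ is the $E$-class of $x$. If $\beta$ witnesses $xEy$, then by Theorem \ref{LRthm}(ii) the tree embedding $(u,s)\mapsto(u,s+2\beta|_{|u|})$ maps $S_x$ into $S_y$. Since $E$ is symmetric, Lemma \ref{SB} and Proposition \ref{key} give
\begin{equation}\label{red}
xEy\Leftrightarrow X(S_x,\emptyset)\simeq X(S_y,\emptyset).
\end{equation}
We shall also use the tree embedding $\eta_0(u,s)=(u,2s+1)$, whose range is disjoint from every $S_x$. All the relations in Theorems \ref{main} and \ref{subspaces} are analytic, so it suffices to reduce $E$ to them.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\K=\C$, and let $X$ be the real space underlying $X(\T,\emptyset)$. Let $J_x$ be multiplication by $i$ on the coordinates in $\Gamma_{S_x}$ and by $-i$ on all the others. Then $J_x$ is an isometry with $J_x^2=-Id$, and $x\mapsto J_x$ is continuous for the strong operator topology. Since $|a+zb|=|\bar a+\bar z\bar b|$, conjugating the coordinates outside $\Gamma_{S_x}$ is a $\C$-linear isometry from $X^{J_x}$ onto
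$$X(S_x,\T\setminus S_x)=X(S_x,\emptyset)\oplus X(\emptyset,\T\setminus S_x).$$

For any $x$ and $y$, the embedding $\eta_0$ maps each of $\T\setminus S_x$ and $\T\setminus S_y$ into the other. By Lemma \ref{SB}, the second summand does not depend on $x$ up to isomorphism. So by (\ref{red}), $xEy$ implies $J_x\simeq J_y$. Conversely, if $J_x\simeq J_y$, then Proposition \ref{key} gives $x\in\pi(S_x)\subset\pi(S_y)$, that is, $xEy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subspaces}]
(a) Fix an isometric copy of $X(\T,\emptyset)$ in $L_p$. The map $x\mapsto X(S_x,\emptyset)$ into $SB(L_p)$ is Borel, and it is a reduction by (\ref{red}).

(b) We argue as is done in \cite{AFM} for Pe\l czy\'nski's space. Take $\K=\R$ and $X=X(\T,\emptyset)$. Let $O_x=\bigcup_{k\ge0}\eta_0^k(S_x)$, so that $\eta_0(O_x)=O_x\setminus S_x$. Let $U_x$ act by the isometry induced by $\eta_0$ on $X(O_x,\emptyset)$, and by the identity on $X(\T\setminus O_x,\emptyset)$. Then $U_x$ is an isomorphism of $X$ onto $X(\T\setminus S_x,\emptyset)$, and $x\mapsto U_x$ is Borel. The range of $U_x$ has the complement $X(S_x,\emptyset)$. Two embeddings with complemented ranges are in the same position exactly when the complements are isomorphic. So by (\ref{red}), $U_x\sim U_y$ if and only if $xEy$.
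\end{proof}

\end{document}
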